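\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{booktabs,tabularx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\CD}{\mathrm{CD}}

\title[Doubling and Poincar\'e via the Resolvent]
{Two Resolvent Estimates Give Volume Doubling and Poincar\'e Inequalities
on Graphs of Nonnegative Bakry--\'Emery Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50, 60J27, 58J35}
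\keywords{Bakry--\'Emery curvature, resolvent, volume doubling, Poincar\'e inequality}

\begin{document}

\begin{abstract}
Guo, Huang, and Huang showed that a bounded-degree graph whose unnormalised Laplacian
satisfies $\CD(0,\infty)$ has the volume doubling property and an $L^2$-Poincar\'e
inequality with dilation two, both constants being controlled by the maximum degree. We give
a short, self-contained proof of the full result. It rests on two pointwise estimates for
the resolvent $R=(I-t\Delta)^{-1}$. The first is a version of their displacement bound. The
second is a Lipschitz bound for the explicit function $R\log R\e^g$, which lies between
$R^2g$ and $\log R^2\e^g$. Applied to a tent function, the two estimates give doubling.
Applied to a truncation of an arbitrary function, they give a pointwise form of the
Poincar\'e inequality. The proof uses no heat equation, maximum principle, entropy, exit
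time, or coupling.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A complete manifold of nonnegative Ricci curvature is volume doubling and satisfies a
scale-invariant Poincar\'e inequality on balls. By theorems of Grigor'yan and Saloff-Coste
\cite{Grigoryan,SaloffCoste}, these two properties together characterise the parabolic
Harnack inequality, which Li and Yau had obtained from curvature through a gradient estimate
\cite{LiYau}. The $\Gamma_2$-criterion of Bakry and \'Emery \cite{BE} gives a meaning to
nonnegative curvature on a graph, and Guo, Huang, and Huang \cite{GHH} recently proved that
both properties persist there when the degrees are bounded. The purpose of this paper is to
give an elementary proof of their result.

Let $G=(V,E)$ be a connected simple graph, finite or infinite. For $f,g:V\to\R$, set
\begin{align*}
\Delta f(x)&=\sum_{y\sim x}\bigl(f(y)-f(x)\bigr),\\
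\Gamma(f,g)(x)&=\frac12\sum_{y\sim x}\bigl(f(y)-f(x)\bigr)\bigl(g(y)-g(x)\bigr),\\
\Gamma_2(f,g)&=\frac12\bigl(\Delta\Gamma(f,g)-\Gamma(f,\Delta g)-\Gamma(g,\Delta f)\bigr),
\end{align*}
and abbreviate $\Gamma(f,f)$ and $\Gamma_2(f,f)$ to $\Gamma(f)$ and $\Gamma_2(f)$. Balls are
open: $B(x,r)=\{y:\dist(x,y)<r\}$. Our hypotheses are exactly those of \cite{GHH}.

\begin{assumption}\label{ass:degree}
The maximum degree $d_*:=\sup_{x\in V}\deg(x)$ is finite.
\end{assumption}

\begin{assumption}\label{ass:curvature}
The condition $\CD(0,\infty)$ holds: $\Gamma_2(f)\geq0$ on $V$ for all $f:V\to\R$.
\end{assumption}

\subsection{Volume growth and earlier proofs}

Graph Laplacians have no chain rule, and the first volume bounds compensated for this with
nonlinear curvature conditions. Bauer et al.\ \cite{BHLLMY} obtained polynomial growth from
$\mathrm{CDE}(n,0)$, and Horn, Lin, Liu, and Yau \cite{HLLY} obtained doubling from
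$\mathrm{CDE}'(n,0)$. Cushing, Liu, and Peyerimhoff \cite{CLP} conjectured that
Assumptions~\ref{ass:degree} and~\ref{ass:curvature} suffice for polynomial growth. Under
$\CD(0,n)$ with $n$ finite, doubling was proved by M\"unch \cite{Munch} for finite graphs and
by Pajot and Russ \cite{PajotRuss} for infinite ones, using the nonlinear flow
$\partial_tu=\Delta u+\Gamma(u)$. Blachar, Pajot, and Salez \cite{BPS} reduced the
edge-regular case of the conjecture to those results. Guo, Huang, and Huang then made the
nonlinear flow work without a finite dimension and settled the general case.

\begin{theorem}[{\cite[Theorem~1.1]{GHH}}]\label{thm:doubling}
Under Assumptions~\ref{ass:degree} and~\ref{ass:curvature}, there is $K=K(d_*)<\infty$ such
that
\[
\#B(x,2r)\leq K\,\#B(x,r)\qquad(x\in V,\ r>0).
\]
\end{theorem}

\begin{corollary}[{\cite[Corollary~1.2]{GHH}}]\label{cor:poly}
Under the same assumptions, $\#B(x,r)\leq r^{2\log_2K}$ for all $x\in V$ and all integers
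$r\geq1$.
\end{corollary}

A second proof, valid for a class of weighted graphs, is due to Ding, Liu, and Zhou
\cite{DLZ}. They establish a discrete form of Wang's log-Harnack inequality \cite{Wang},
deduce a preliminary polynomial bound from entropy estimates, and control the spread of heat
with the nonlinear flow. Earlier, in the setting of Ollivier curvature, Zhou \cite{Zhou} had
shown that a log-Harnack inequality and a diffusive displacement bound together imply
doubling. Our deduction of Theorem~\ref{thm:doubling} follows this last scheme.

\subsection{The Poincar\'e inequality on balls}

If $D\subset V$ is finite and nonempty, let $f_D$ be the mean of $f$ over $D$, and let
\[
\mathcal E_D(f):=\sum_{\{x,y\}\in E,\ x,y\in D}\bigl(f(x)-f(y)\bigr)^2 .
\]
A Poincar\'e inequality on balls was proved in \cite{HLLY} under $\mathrm{CDE}'(n,0)$ and an
ellipticity hypothesis. Under $\CD(0,\infty)$ it is the second main result of \cite{GHH}.

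\begin{theorem}[{\cite[Theorem~1.3]{GHH}}]\label{thm:poincare}
Under Assumptions~\ref{ass:degree} and~\ref{ass:curvature}, there is $C_P=C_P(d_*)<\infty$
such that
\[
\sum_{x\in B(o,r)}\bigl|f(x)-f_{B(o,r)}\bigr|^2\leq C_P\,r^2\,\mathcal E_{B(o,2r)}(f)
\]
for all $o\in V$, all integers $r\geq1$, and all $f:V\to\R$.
\end{theorem}

Table~\ref{tab:comparison} lists the steps in the three proofs.

\begin{table}[ht]
\caption{Routes from $\CD(0,\infty)$ to the two theorems.}
\label{tab:comparison}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{0.17\textwidth}
>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Work & Volume doubling & Poincar\'e inequality\\
\midrule
Guo--Huang--Huang \cite{GHH}
& Displacement bound; existence and gradient bound for the nonlinear flow; exponential
comparisons; Li--Yau and Harnack inequalities.
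& Reverse Poincar\'e inequality; exit times; coupling with a censored walk; Dobrushin
contraction; covering and chaining.\\
Ding--Liu--Zhou \cite{DLZ}
& Parabolic log-Harnack inequality; entropy estimates; preliminary growth bound; nonlinear
flow.
& Derived afterwards, with doubling as an input.\\
This paper
& Propositions~\ref{prop:displacement} and~\ref{prop:harnack}, applied to a tent function.
& The same two propositions, applied to a truncation; chaining.\\
\bottomrule
\end{tabularx}
\end{table}

\begin{remark}
What is new here is the proof. We do not optimise constants, and for large $d_*$ our value
$K=\exp(625(d_*+2)^4)$ is larger than that of \cite{GHH}. We also make no claim on the
further results of \cite{DLZ}, which include weights, negative curvature bounds, and the
sharp growth exponent.
\end{remark}

\subsection{Why no heat flow or exit time is needed}

Write $R=(I-t\Delta)^{-1}$. Two observations shorten the argument.

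The first is that a weak log-Harnack inequality is enough. For $0\leq g\leq L$ we need only
\[
R^2g(x)\leq\log R^2\e^g(y)+\text{error},
\]
with an error that is sublinear in $L$. Jensen's inequality places the function
$R\log R\e^g$ between $R^2g$ and $\log R^2\e^g$, and a direct computation bounds its
Lipschitz constant by a multiple of $\sqrt{L/t}$. This function is a stationary counterpart
of the heat-semigroup interpolation $P_{t-s}\log P_sf$ used in \cite{Wang,DLZ}. With it there
is no differential inequality to integrate along space-time paths, and small times need no
separate treatment.

The second is that one can localise the function and leave the operator alone. To estimate
$M=f(x)-f(y)$, truncate $f$ between these two values and cut it off at distance $r/2$ from
$x$. The cutoff creates an error of order $M\sqrt t/r$. As this is proportional to the
quantity being estimated, it is absorbed once $t/r^2$ is small.

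One essential idea is taken from \cite{GHH}: testing $\Gamma_2$ against a point mass and
inverting a positive operator yields a diffusive displacement bound. We prove the version
that we need in full. No result from the literature is used as an input.

Section~\ref{sec:prelim} introduces the resolvent. The two estimates are proved in
Sections~\ref{sec:displacement} and~\ref{sec:harnack}. Section~\ref{sec:doubling} deduces
Theorem~\ref{thm:doubling} and Corollary~\ref{cor:poly}, and Sections~\ref{sec:truncation}
and~\ref{sec:chaining} deduce Theorem~\ref{thm:poincare}.

\section{Preliminary}\label{sec:prelim}

Both assumptions are in force from now on, and
\[
m:=d_*+2 .
\]
The operator $\Delta$ is bounded on $\ell^\infty(V)$, and $\Gamma$ and $\Gamma_2$ take bounded
functions to bounded functions. Inequalities between functions are meant pointwise.

Call $A$ an \emph{averaging operator} if $Af(x)=\sum_yA(x,y)f(y)$ for a symmetric nonnegative
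kernel whose rows sum to one. Such an operator preserves order and constants. Its columns
also sum to one, so
\begin{equation}\label{eq:mass}
\sum_{x\in V}Af(x)=\sum_{x\in V}f(x)\qquad(f\geq0).
\end{equation}
For bounded $f$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
(Af)^2\leq A(f^2),\qquad Af\leq\log A\e^f .
\end{equation}
The operator $Q:=I+\Delta/m$ is averaging, and hence so is the resolvent
\[
R_t:=(I-t\Delta)^{-1}=\frac1{1+tm}\sum_{j=0}^\infty\Bigl(\frac{tm}{1+tm}\Bigr)^jQ^j
\qquad(t\geq0).
\]
The resolvents commute with $\Delta$, with $Q$, and with one another. In particular their
products are averaging. The map $t\mapsto R_t$ is smooth in operator norm, with $R_0=I$ and
$\partial_tR_t=\Delta R_t^2$.

The following is the resolvent form of the Bakry--\'Emery gradient estimate; see
\cite{LinLiu} for the semigroup form on graphs.

\begin{lemma}[Gradient estimate]\label{lem:gradient}
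For bounded $f$ and $t>0$,
\[
\Gamma(R_tf)+2t\,R_t\Gamma_2(R_tf)\leq R_t\Gamma(f),
\]
and both terms on the left are nonnegative.
\end{lemma}

\begin{proof}
Let $u=R_tf$, so that $f=u-t\Delta u$. Expand $\Gamma(f)$, discard $t^2\Gamma(\Delta u)$, and
use the definition of $\Gamma_2$:
\[
\Gamma(f)\geq\Gamma(u)-2t\,\Gamma(u,\Delta u)=(I-t\Delta)\Gamma(u)+2t\,\Gamma_2(u).
\]
Now apply $R_t$. The last assertion follows from Assumption~\ref{ass:curvature}.
\end{proof}

\section{Point masses and resolvent displacement}\label{sec:displacement}

This section adapts \cite[Lemma~3.1, Proposition~3.2, and Theorem~3.6]{GHH} from the heat
semigroup to the resolvent. Cauchy--Schwarz for $\Gamma_2$ had been used, with a different
test function, in \cite{BPS}.

\begin{lemma}[Averaged dimension bound]\label{lem:dimension}
Every bounded $f$ satisfies $(\Delta f)^2\leq m^2R_{1/2}\Gamma_2(f)$.
\end{lemma}

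\begin{proof}
Fix a vertex $x$ of degree $d$, and let $\delta$ be the indicator of $\{x\}$. For any function
$u$ and any $y\sim x$,
\[
2\Gamma(u,\delta)(x)=-\Delta u(x),\qquad
2\Gamma(u,\delta)(y)=u(x)-u(y),\qquad
\Delta\delta(y)-\Delta\delta(x)=d+1 .
\]
Inserting these in the three terms that define $\Gamma_2$, we find that at $x$
\[
4\Gamma_2(f,\delta)=(d-1)\Delta f-(d+1)\Delta f+\Delta^2f=\Delta^2f-2\Delta f .
\]
The case $f=\delta$ gives $4\Gamma_2(\delta)(x)=d(d+1)+2d\leq m^2$. The form
$\Gamma_2(\cdot,\cdot)(x)$ is positive semidefinite, so Cauchy--Schwarz gives, at $x$,
\[
\bigl(\Delta f-\tfrac12\Delta^2f\bigr)^2=4\Gamma_2(f,\delta)^2\leq m^2\Gamma_2(f).
\]
Thus $(\Delta f-\frac12\Delta^2f)^2\leq m^2\Gamma_2(f)$ on all of $V$. Since
$\Delta f=R_{1/2}(\Delta f-\frac12\Delta^2f)$, the lemma follows from \eqref{eq:jensen}.
\end{proof}

\begin{proposition}[Displacement]\label{prop:displacement}
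For each $t>0$ there is an averaging operator $S_t$ such that every bounded $f$ satisfies
\begin{equation}\label{eq:displacement}
(R_t^2f-f)^2\leq8m^2t\,S_t\Gamma(f).
\end{equation}
\end{proposition}

\begin{proof}
We have $\partial_sR_s^2f=2R_s^2\Delta R_sf$. Using \eqref{eq:jensen},
Lemma~\ref{lem:dimension}, and Lemma~\ref{lem:gradient} in turn,
\[
(\partial_sR_s^2f)^2
\leq4R_s^2\bigl((\Delta R_sf)^2\bigr)
\leq4m^2R_{1/2}R_s^2\Gamma_2(R_sf)
\leq\frac{2m^2}{s}R_{1/2}R_s^2\Gamma(f).
\]
By Cauchy--Schwarz,
\[
(R_t^2f-f)^2
\leq\int_0^t\frac{\dd s}{\sqrt s}\int_0^t\sqrt s\,(\partial_sR_s^2f)^2\dd s
\leq8m^2t\,S_t\Gamma(f),
\]
where
\[
S_t:=\frac1{2\sqrt t}\int_0^tR_{1/2}R_s^2\,\frac{\dd s}{\sqrt s}.
\]
This is a mean of averaging operators with respect to a probability measure on $(0,t)$, so it
is averaging.
\end{proof}

\section{A log-Harnack estimate for the resolvent}\label{sec:harnack}

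We bound the gradient of the logarithm of a positive supersolution, in the spirit of Moser
\cite{Moser}. The quantity $\Psi$ below is the usual discrete remainder in the chain rule for
the logarithm \cite{DKZ}; its symmetrisation over an edge also appears in
\cite[Lemma~3.2]{DLZ}.

\begin{proposition}[Weak log-Harnack inequality]\label{prop:harnack}
Let $t>0$, $L\geq1$, and $g:V\to[0,L]$. Then, for all $x,y\in V$,
\begin{equation}\label{eq:harnack}
R_t^2g(x)\leq\log R_t^2\e^g(y)+\dist(x,y)\sqrt{2mL/t}.
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
w:=R_t\e^g,\qquad v:=\log w,\qquad h:=R_tv .
\]
Both $v$ and $h$ take values in $[0,L]$, and \eqref{eq:jensen} gives
$R_t^2g\leq h\leq\log R_t^2\e^g$. It is therefore enough to prove $\Gamma(h)\leq mL/t$, for
then $h$ changes by at most $\sqrt{2mL/t}$ along each edge.

Let $\psi(a):=\e^a-1-a\geq0$, and define the bounded function
\[
\Psi(z):=\sum_{z'\sim z}\psi\bigl(v(z')-v(z)\bigr)=\frac{\Delta w(z)}{w(z)}-\Delta v(z).
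\]
Since $t\Delta w=w-\e^g\leq w$, we have $t\Psi\leq1-t\Delta v$. Applying $R_t$ yields
\[
tR_t\Psi\leq1+v-h\leq2L .
\]
Next, $a^2\leq2\cosh a-2=\psi(a)+\psi(-a)$, so
\[
2\Gamma(v)(z)\leq\Psi(z)+\sum_{z'\sim z}\Psi(z')\leq m\,Q\Psi(z).
\]
By Lemma~\ref{lem:gradient}, and because $Q$ commutes with $R_t$,
\[
2\Gamma(h)\leq2R_t\Gamma(v)\leq m\,QR_t\Psi\leq2mL/t.\qedhere
\]
\end{proof}

Curvature is not used again except through \eqref{eq:displacement} and \eqref{eq:harnack}.

\section{Doubling and polynomial growth}\label{sec:doubling}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
Fix $x\in V$ and $r>0$, and set
\[
L:=625m^4,\qquad t:=\frac{r^2}{16m^3},\qquad
g:=L\Bigl(1-\frac{\dist(x,\cdot)}r\Bigr)_+ .
\]
Then $g(x)=L$ and $\Gamma(g)\leq mL^2/(2r^2)$, so \eqref{eq:displacement} gives
$R_t^2g(x)\geq L/2$. For $y\in B(x,2r)$, inequality \eqref{eq:harnack} now gives
\[
\log R_t^2\e^g(y)\geq\frac L2-8\sqrt2\,m^2\sqrt L
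\geq\frac{625}2m^4-300m^4\geq1 .
\]
Hence $R_t^2(\e^g-1)\geq1$ on $B(x,2r)$. The function $\e^g-1$ takes values in $[0,\e^L]$ and
vanishes outside $B(x,r)$. By \eqref{eq:mass},
\[
\#B(x,2r)\leq\sum_{y\in V}R_t^2(\e^g-1)(y)=\sum_{y\in V}\bigl(\e^{g(y)}-1\bigr)
\leq\e^L\,\#B(x,r).
\]
So we may take $K=\e^L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Starting from $\#B(x,1)=1$, repeated doubling gives
$\#B(x,r)\leq K^{\lceil\log_2r\rceil}$. For a positive integer $r$ the exponent is at most
$2\log_2r$.
\end{proof}

\section{Localisation by truncation}\label{sec:truncation}

We next apply the two estimates to a truncation of $f$. The outcome is a pointwise inequality
of the kind introduced by Haj\l asz \cite{Hajlasz}. Truncation between two levels is a
classical device going back to Maz'ya; see \cite{HK}.

\begin{proposition}[Two-point estimate]\label{prop:two-point}
Let $o\in V$, $r>0$, and $f:V\to\R$. There is $H:V\to[0,\infty)$ with
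$\sum_{z\in V}H(z)^2=r^2\mathcal E_{B(o,2r)}(f)$ such that
\begin{equation}\label{eq:two-point}
|f(x)-f(y)|\leq H(x)+H(y)
\end{equation}
whenever $x,y\in B(o,3r/2)$ and $\dist(x,y)\leq r/(300m^2)$.
\end{proposition}

\begin{proof}
Let $D:=B(o,2r)$. Define $\gamma:=0$ outside $D$ and
\[
\gamma(z):=\frac12\sum_{z'\in D,\ z'\sim z}\bigl(f(z')-f(z)\bigr)^2\qquad(z\in D),
\]
so that $\sum_z\gamma(z)=\mathcal E_D(f)$. Put
\[
t:=\frac{r^2}{48^2m^3},\qquad H:=r\sqrt{S_t\gamma}.
\]
By \eqref{eq:mass}, $H^2$ has the stated sum.

Let $x,y$ be as in the statement. By symmetry we may assume that $M:=f(x)-f(y)>0$. Define
\[
\eta:=\Bigl(1-\frac{2\dist(x,\cdot)}r\Bigr)_+,\qquad
g:=\min\Bigl\{\eta,\ \frac{(f-f(y))_+}M\Bigr\}.
\]
Then $0\leq g\leq\eta\leq1$, $g(x)=1$, and $g(y)=0$. Along any edge $\{z,z'\}$,
\[
|g(z)-g(z')|\leq\max\Bigl\{\frac2r,\ \frac{|f(z)-f(z')|}M\Bigr\}.
\]
If one endpoint lies outside $D$, then $\eta$ vanishes there and is at most $2/r$ at the
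other endpoint, so in that case $|g(z)-g(z')|\leq2/r$. It follows that
$\Gamma(g)\leq2m/r^2+\gamma/M^2$ on $V$. By \eqref{eq:displacement},
\begin{equation}\label{eq:truncated}
|R_t^2g-g|\leq\Bigl(\frac1{144}+\frac{H^2}{288\,mM^2}\Bigr)^{1/2}
\leq\frac1{12}\Bigl(1+\frac HM\Bigr).
\end{equation}

Now use \eqref{eq:harnack} with $L=1$. Its last term is at most $48\sqrt2/300<1/4$. Also
$\e^g\leq1+2g$, so $\log R_t^2\e^g\leq2R_t^2g$. Thus $R_t^2g(x)\leq2R_t^2g(y)+1/4$, and
\eqref{eq:truncated} at $x$ and at $y$ turns this into
\[
1-\frac1{12}\Bigl(1+\frac{H(x)}M\Bigr)\leq\frac16\Bigl(1+\frac{H(y)}M\Bigr)+\frac14 .
\]
That is, $6M\leq H(x)+2H(y)$, which implies \eqref{eq:two-point}.
\end{proof}

\section{Chaining at dilation two}\label{sec:chaining}

It remains to sum \eqref{eq:two-point} along a chain of boundedly many vertices at which $H$
is small. This is a single-scale case of a standard argument; compare \cite{Jerison,HK}.

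\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
Write $B:=B(o,r)$ and $\mathcal E:=\mathcal E_{B(o,2r)}(f)$. The sum
$\sum_{x\in B}|f(x)-c|^2$ is smallest at $c=f_B$, so it suffices to bound it for one
constant $c$.

If $r<900m^2$, take $c=f(o)$. Cauchy--Schwarz along a geodesic from $o$ gives
$|f(x)-f(o)|^2\leq r\mathcal E$ for $x\in B$. Since $\#B\leq m^r$, the sum is at most
$m^{900m^2}r^2\mathcal E$.

Suppose that $r\geq900m^2$, and set
\[
s:=\Bigl\lfloor\frac r{900m^2}\Bigr\rfloor,\qquad k:=1800m^2,\qquad
K_1:=K^{\lceil\log_2(2k)\rceil}.
\]
Then $s\geq1$ and $r\leq ks$. For $x\in B$ we have $B\subset B(x,2ks)$, so
Theorem~\ref{thm:doubling} gives $\#B\leq K_1\,\#B(x,s)$. Take $H$ from
Proposition~\ref{prop:two-point}. For each $x\in B$, fix a vertex $x^*$ at which $H$ attains
its minimum over $B(x,s)$. Then $x^*\in B(o,3r/2)$, and
\[
H(x^*)\leq\Bigl(\frac{r^2\mathcal E}{\#B(x,s)}\Bigr)^{1/2}
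\leq\alpha:=\Bigl(\frac{K_1r^2\mathcal E}{\#B}\Bigr)^{1/2}.
\]

Given $x\in B$, choose vertices $x=x_0,x_1,\dots,x_k=o$ on a geodesic, with repetitions
allowed, such that $\dist(x_{i-1},x_i)\leq s$. They all lie in $B$. Consecutive terms of the
sequence $x,x_0^*,x_1^*,\dots,x_k^*=o^*$ are at distance at most $3s\leq r/(300m^2)$.
Summing \eqref{eq:two-point} along it gives
\[
|f(x)-f(o^*)|\leq H(x)+(2k+1)\alpha .
\]
We square and sum over $x\in B$:
\[
\sum_{x\in B}|f(x)-f(o^*)|^2\leq\bigl(2+2(2k+1)^2K_1\bigr)r^2\mathcal E .
\]
The theorem therefore holds with $C_P=\max\{m^{900m^2},\,2+2(2k+1)^2K_1\}$, which depends
only on $d_*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE}
D.~Bakry and M.~\'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es
XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{BHLLMY}
F.~Bauer, P.~Horn, Y.~Lin, G.~Lippner, D.~Mangoubi, and S.-T.~Yau, \emph{Li--Yau inequality
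on graphs}, J. Differential Geom. \textbf{99} (2015), 359--405.

\bibitem{BPS}
G.~Blachar, H.~Pajot, and J.~Salez, \emph{Edge-regular graphs with non-negative curvature
have polynomial growth}, arXiv:2606.11094.

\bibitem{CLP}
D.~Cushing, S.~Liu, and N.~Peyerimhoff, \emph{Bakry--\'Emery curvature functions on graphs},
Canad. J. Math. \textbf{72} (2020), 89--143.

\bibitem{DKZ}
D.~Dier, M.~Kassmann, and R.~Zacher, \emph{Discrete versions of the Li--Yau gradient
estimate}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22} (2021), 691--744.

\bibitem{DLZ}
Y.~Ding, S.~Liu, and C.~Zhou, \emph{Wang's log-Harnack inequality for Markov chains and its
applications}, arXiv:2611.02010.

\bibitem{Grigoryan}
A.~Grigor'yan, \emph{The heat equation on noncompact Riemannian manifolds}, Mat. Sb.
\textbf{182} (1991), 55--87.

\bibitem{GHH}
Q.~Guo, X.~Huang, and Y.~C.~Huang, \emph{Nonnegative Bakry--\'Emery curvature on
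bounded-degree graphs implies volume doubling and Poincar\'e inequalities},
arXiv:2607.15522.

\bibitem{Hajlasz}
P.~Haj\l asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. \textbf{5}
(1996), 403--415.

\bibitem{HK}
P.~Haj\l asz and P.~Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc.
\textbf{145} (2000), no.~688.

\bibitem{HLLY}
P.~Horn, Y.~Lin, S.~Liu, and S.-T.~Yau, \emph{Volume doubling, Poincar\'e inequality and
Gaussian heat kernel estimate for non-negatively curved graphs}, J. Reine Angew. Math.
\textbf{757} (2019), 89--130.

\bibitem{Jerison}
D.~Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's
condition}, Duke Math. J. \textbf{53} (1986), 503--523.

\bibitem{LiYau}
P.~Li and S.-T.~Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math.
\textbf{156} (1986), 153--201.

\bibitem{LinLiu}
Y.~Lin and S.~Liu, \emph{Equivalent properties of CD inequalities on graphs}, Acta Math.
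Sinica (Chinese Ser.) \textbf{61} (2018), 431--440.

\bibitem{Moser}
J.~Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl.
Math. \textbf{14} (1961), 577--591.

\bibitem{Munch}
F.~M\"unch, \emph{Li--Yau inequality under $CD(0,n)$ on graphs}, arXiv:1909.10242.

\bibitem{PajotRuss}
H.~Pajot and E.~Russ, \emph{Infinite graphs satisfying the Bakry--\'Emery curvature condition
$CD(0,n)$: the modified heat equation and applications to geometric analysis}, preprint,
2025.

\bibitem{SaloffCoste}
L.~Saloff-Coste, \emph{A note on Poincar\'e, Sobolev, and Harnack inequalities}, Internat.
Math. Res. Notices (1992), no.~2, 27--38.

\bibitem{Wang}
F.-Y.~Wang, \emph{Harnack inequalities on manifolds with boundary and applications}, J. Math.
Pures Appl. \textbf{94} (2010), 304--321.

\bibitem{Zhou}
C.~Zhou, \emph{Pointwise subexponential growth and near-diffusive displacement on
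bounded-degree graphs with non-negative Ollivier--Ricci curvature}, arXiv:2607.27162.

\end{thebibliography}

\end{document}
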